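# A zero–one law for Polish groups and two problems on Haar null sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Haar null ideal of a Polish group satisfies the countable chain condition if and only if the group is locally compact. Solecki proved this in 1996 for groups with a two-sided invariant metric, answering a question of Christensen. We remove that hypothesis by means of a zero–one law for small translates of probability measures. We also construct an uncountable Polish group in which every Haar null set is meager. This answers a question of Darji and a question of Elekes and Vidnyánszky.

## 1. Introduction

Let $G$ be a Polish group. A set $A\subseteq G$ is *Haar null* if there are a Borel set $B\supseteq A$ and a Borel probability measure $\mu$, called a *test measure*, such that $\mu(gBh)=0$ for all $g,h\in G$. Requiring only $\mu(gB)=0$, or only $\mu(Bh)=0$, defines *left* and *right* Haar null sets. Allowing $B$ to be universally measurable defines *generalized* Haar null sets. In a locally compact group, the Haar null sets are exactly the sets of Haar measure zero. See [2] and the survey [7].

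### The countable chain condition

Christensen [2] asked, for abelian groups, whether every disjoint family of universally measurable sets that are not Haar null is countable. Dougherty [6] gave counterexamples in many groups. Solecki [11] proved that this countable chain condition fails in every non-locally compact Polish group *with a two-sided invariant metric*; see also [12].

Solecki's construction uses small translations to move arbitrary finite sets a uniform distance apart. Without an invariant metric, this step needs a covering hypothesis, now called strong non-local compactness. Malicki [9] verified that hypothesis for several classes of groups, but Rosendal [10] showed that it can fail in a non-locally compact Polish group. To my knowledge, the chain condition problem for arbitrary Polish groups has remained open.

**Theorem A.** *Let $G$ be any non-locally compact Polish group. There are a closed set $Y\subseteq G$ and a continuous map $\psi:Y\to2^{\mathbb N}$ such that each fibre $\psi^{-1}(\alpha)$, $\alpha\in 2^{\mathbb N}$, is neither left Haar null nor right Haar null. In particular, $G$ contains continuum many pairwise disjoint closed sets that are not Haar null.*

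**Corollary.** *For a Polish group $G$, the following are equivalent.*

1. *$G$ is locally compact.*
2. *Every disjoint family of Borel sets that are not Haar null is countable.*
3. *Every disjoint family of Borel sets that are not left Haar null is countable.*
4. *Every analytic set $A\subseteq G$ is contained in a coanalytic set $B$ such that $B\setminus A$ is Haar null.*

For groups with an invariant metric, the equivalence with (4) is also due to Solecki [11].

### Darji's problem

The real line is the union of a meager set and a null set. Darji's problem asks whether every uncountable Polish group is the union of a meager set and a Haar null set. The answer is known to be positive for locally compact groups, for groups with a two-sided invariant metric, and for various other groups; see Cohen and Kallman [3], and [7].

Elekes and Vidnyánszky record this problem in [8, Section 5]. They also ask there whether some Polish group has a countable subset that is not contained in any $G_\delta$ Haar null set. We answer both questions.

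**Theorem B.** *There is an uncountable non-archimedean Polish group $\Gamma$ such that, for every comeager $A\subseteq\Gamma$ and every $\sigma$-compact $S\subseteq\Gamma$, the set*
$$\{(g,h)\in\Gamma^2: gSh\subseteq A\}$$
*is comeager. Consequently:*

- *(a) $\Gamma$ is not the union of a meager set and a Haar null set, even a generalized one;*
- *(b) every Haar null subset of $\Gamma$ is meager;*
- *(c) no countable dense subset of $\Gamma$ is contained in a $G_\delta$ Haar null set.*

### Method

Dodos [4] proved that a face of the space of probability measures, if it has the Baire property, is meager or comeager. He applied this to sets of test measures in [4, 5]. His idea is that a property of measures which behaves well under averaging cannot be only partly large.

A similar principle applies, with convolution in place of convex combination, to the proportion of a measure that small translations cannot disperse. This gives an invariant $p(G)$ that must equal $0$ or $1$ (Section 2). When $p(G)=0$ we separate measures by left translations, and when $p(G)=1$ we separate them by right translations (Section 3). A tree version of Solecki's construction then proves Theorem A (Section 4).

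The value $1$ does not occur for non-locally compact groups with an invariant metric. The group $\Gamma$ of Section 5 shows that it does occur in general, and the contraction responsible for this also yields Theorem B.

### Notation

Fix a compatible left-invariant metric $d$ on $G$, and put $B_r=\{x:d(x,1)<r\}$. Then
$$B_r^{-1}=B_r,\qquad B_rB_s\subseteq B_{r+s},\qquad AB_r=\{x:d(x,A)<r\}.$$
The metric $d$ need not be complete, but the compatible metric
$$D(x,y)=d(x,y)+d(x^{-1},y^{-1})$$
is complete [1, §1.2].

We write $P_c(A)$ and $P_f(A)$ for the Borel probability measures whose support is a compact, respectively finite, subset of $A$. The convolution $\mu*\nu$ is the law of $xy$ for independent $x\sim\mu$ and $y\sim\nu$. We abbreviate $\delta_g*\mu$ to $g\mu$.

## 2. The zero–one law

For $w,u,v>0$ define
$$p(w,u,v)=\sup\Big\{\inf_{g\in B_u}(g\nu)(FB_v):\ \nu\in P_f(B_w),\ F\subseteq G\text{ finite}\Big\}.$$
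Making $u$ smaller can only increase this number. Set
$$p(G)=\inf_{w>0}\ \sup_{u>0}\ \inf_{v>0}\ p(w,u,v).$$

**Theorem 2.1.** *For every Polish group $G$, either $p(G)=0$ or $p(G)=1$.*

*Proof.* Write $p=p(G)$, suppose $p>0$, and let $0<a<p$. We show that $p\ge 2a-a^2$.

Fix $w>0$. Choose $u_2$ such that $p(w/2,u_2,v)>a$ for all $v$. Put $w_1=\min(w/2,u_2/3)$, and choose $u_1\le u_2/3$ such that $p(w_1,u_1,v)>a$ for all $v$.

Now let $v>0$ be arbitrary. Make the following choices in order.

- Choose $\nu_2\in P_f(B_{w/2})$, with support $S_2$, and a finite $F_2$ such that $(g\nu_2)(F_2B_v)>a$ for all $g\in B_{u_2}$.
- Choose $v_1>0$ such that $B_{v_1}y\subseteq yB_v$ for all $y\in S_2$.
- Choose $\nu_1\in P_f(B_{w_1})$, with support $S_1$, and a finite $F_1$ such that $(g\nu_1)(F_1B_{v_1})>a$ for all $g\in B_{u_1}$.

Put $\nu=\nu_1*\nu_2\in P_f(B_w)$ and $F=F_1S_2\cup S_1F_2$. Let $g\in B_{u_1}$ and $x\in S_1$.

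If $gx\in F_1B_{v_1}$, then $gxy\in F_1S_2B_v$ for every $y\in S_2$. For any other $x$ we still have $x^{-1}gx\in B_{u_2}$, so
$$gxy=x(x^{-1}gx)y\in S_1F_2B_v$$
for a set of $y$ of $\nu_2$-measure greater than $a$. With $b=(g\nu_1)(F_1B_{v_1})>a$, we obtain
$$(g\nu)(FB_v)\ge b+(1-b)a\ge 2a-a^2.$$

Thus $p(w,u_1,v)\ge2a-a^2$. Since $u_1$ does not depend on $v$, and $w$ was arbitrary, $p\ge 2a-a^2$. Letting $a\uparrow p$ gives $p^2\ge p$, so $p=1$. ∎

## 3. Moving measures apart

In Sections 3 and 4, $G$ is not locally compact. Define a continuous transitive action of $G$ on itself by
$$g\cdot x=\begin{cases}gx&\text{if }p(G)=0,\\ xg^{-1}&\text{if }p(G)=1.\end{cases}$$
Let $g\cdot\mu$ be the image of $\mu$ under $x\mapsto g\cdot x$.

**Definition.** Let $W$ be a neighbourhood of $1$, and let $\varepsilon,r>0$. A set $\mathcal M\subseteq P_c(G)$ is *$(W,\varepsilon,r)$-movable* if, for every finite $E\subseteq G$, there are finite sets
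$$F\subseteq G\setminus EB_{5r},\qquad \Delta\subseteq W$$
such that every $\mu\in\mathcal M$ satisfies $(g\cdot\mu)(FB_r)\ge1-\varepsilon$ for some $g\in\Delta$.

Subsets of movable sets are movable.

**Proposition 3.1.** *For each $\varepsilon\in(0,1)$ there is an open neighbourhood $\Omega$ of $1$, equal to $G$ when $p(G)=1$, with the following property. For every nonempty finite $A\subseteq G$ and every neighbourhood $W$ of $1$, there is $r>0$ such that $P_c(A\Omega)$ is covered by countably many $(W,\varepsilon,r)$-movable sets.*

By Theorem 2.1 there are only two cases.

### Proof when $p(G)=0$

Put $\eta=\varepsilon/4$. Choose $w$ with $\sup_u\inf_v p(2w,u,v)<\eta$, and let $\Omega=B_w$.

Given $A=\{a_1,\dots,a_k\}$ and $W$, choose successively a neighbourhood $U$ of $1$ and numbers $u,v>0$ such that
$$U^k\subseteq W\cap\bigcap_{i\le k} a_iB_wa_i^{-1},\qquad \bigcup_{i\le k}a_iB_ua_i^{-1}\subseteq U,\qquad p(2w,u,2v)<\eta.$$

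Call $\sigma\in P_f(G)$ *$m$-spread* if $\sigma(EB_v)\le2\eta$ whenever $|E|\le m$. Left translates and convex combinations of $m$-spread measures are $m$-spread. Hence, if $\sigma$ is $m$-spread, so is $\theta*\sigma$ for every $\theta\in P_f(G)$.

**Claim 1.** *For every $\nu\in P_f(B_{2w})$ and $m\ge1$, there is $\theta\in P_f(B_u)$ such that $\theta*\nu$ is $m$-spread.*

Let $S=\operatorname{supp}\nu$, and take an integer $n\ge m/\eta$. Since $p(2w,u,2v)<\eta$, we can choose $g_1,\dots,g_n\in B_u$ recursively so that
$$(g_j\nu)(F_jB_{2v})<\eta,\qquad\text{where }F_j=\bigcup_{i<j}g_iS.$$
The sets $T_j=g_jS\setminus F_jB_{2v}$ are at mutual distance at least $2v$, and $(g_j\nu)(T_j)>1-\eta$. An open ball of radius $v$ meets at most one $T_j$. So if $|E|\le m$, then $(g_j\nu)(EB_v)<\eta$ for all but at most $m$ indices $j$. For $\theta=\frac1n\sum_j\delta_{g_j}$, this gives
$$(\theta*\nu)(EB_v)\le\eta+m/n\le2\eta.$$

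**Claim 2.** *For every $\nu\in P_f(A\Omega)$ and every finite $E$, there is $g\in W$ with $(g\nu)(EB_v)\le\varepsilon/2$.*

Write $\nu$ as a convex combination of measures $\nu_i\in P_f(a_iB_w)$, and let $m=|E|+1$. Starting from $\theta_0=\delta_1$, we construct $\theta_i\in P_f(U^i)$ such that $\theta_i*\nu_l$ is $m$-spread for all $l\le i$.

Given $\theta_{i-1}$, the measure $\nu'=a_i^{-1}(\theta_{i-1}*\nu_i)$ is supported in $a_i^{-1}U^ka_iB_w\subseteq B_{2w}$. Let $\theta$ be given by Claim 1 for $\nu'$, and put
$$\theta_i=\delta_{a_i}*\theta*\delta_{a_i^{-1}}*\theta_{i-1}\in P_f(U^i).$$
Then $\theta_i*\nu_i=a_i(\theta*\nu')$ is $m$-spread. For $l<i$, the measure $\theta_i*\nu_l$ is $m$-spread because it is obtained from $\theta_{i-1}*\nu_l$ by convolution on the left.

Finally, $\theta_k*\nu$ is $m$-spread. By averaging, some $g\in\operatorname{supp}\theta_k\subseteq W$ satisfies $(g\nu)(EB_v)\le2\eta=\varepsilon/2$. This proves Claim 2.

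Now put $r=v/5$, and let $Q$ be a countable dense subset of $A\Omega$. For each $\nu\in P_f(Q)$ with rational weights, define
$$\mathcal M_\nu=\{\mu\in P_c(G):\ \mu(TB_r)\ge\nu(T)-\varepsilon/2\text{ for all }T\subseteq\operatorname{supp}\nu\}.$$

These countably many sets cover $P_c(A\Omega)$. Indeed, given $\mu\in P_c(A\Omega)$, partition its support into finitely many Borel sets $R_q\subseteq qB_r$ with $q\in Q$. Then choose a probability measure $\nu$ on these points $q$, with rational weights, such that $\sum_q|\nu(\{q\})-\mu(R_q)|\le\varepsilon/2$. We have $\mu\in\mathcal M_\nu$.

To see that $\mathcal M_\nu$ is movable, let $E$ be finite and take $g$ from Claim 2. Put
$$T=\{x\in\operatorname{supp}\nu:gx\notin EB_{5r}\},\qquad F=gT,\qquad\Delta=\{g\}.$$
Every $\mu\in\mathcal M_\nu$ satisfies $(g\mu)(FB_r)=\mu(TB_r)\ge1-\varepsilon$. ∎

### Proof when $p(G)=1$

Let $\Omega=G$. Given $W$, choose $w$ with $B_{2w}\subseteq W$.

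The ball $B_w$ is not $d$-totally bounded. Otherwise, being symmetric, it would be $D$-totally bounded, and its closure would be a compact neighbourhood of $1$. So there are $r>0$ and $z_1,z_2,\ldots\in B_w$ with $d(z_i,z_j)\ge12r$ for $i\ne j$.

Since $p(G)=1$, there is $u$ such that $p(w,u,v)>1-\varepsilon/2$ for all $v$. As $L$ ranges over the finite subsets of a countable dense subset of $G$, the sets $P_c(LB_u)$ cover $P_c(G)$. We show that each of them is $(W,\varepsilon,r)$-movable.

Let $E$ be finite. Choose an integer $n>2|E|/\varepsilon$, and then $v>0$ with $B_vz_i\subseteq z_iB_r$ for $i\le n$. Choose $\nu\in P_f(B_w)$ and a finite $F_0$ such that
$$(g\nu)(F_0B_v)>1-\varepsilon/2\qquad\text{for all }g\in B_u.$$
Define
$$F_1=LF_0\{z_1,\dots,z_n\},\qquad F=F_1\setminus EB_{5r},$$
$$\Delta=\{(yz_i)^{-1}:y\in\operatorname{supp}\nu,\ i\le n\}\subseteq W.$$

Fix $x\in LB_u$. Choose $y\sim\nu$ and, independently, $i$ uniformly in $\{1,\dots,n\}$. With probability at least $1-\varepsilon/2$ we have $xy\in LF_0B_v$, and then $xyz_i\in F_1B_r$.

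For each fixed $y$, the points $xyz_1,\dots,xyz_n$ are $12r$-separated, by left invariance. At most $|E|$ of them lie in $EB_{6r}$. Therefore, with probability at least $1-\varepsilon$,
$$xyz_i\in F_1B_r\setminus EB_{6r}\subseteq FB_r.$$

Given $\mu\in P_c(LB_u)$, integrate this estimate over $x\sim\mu$. Some fixed pair $(y,i)$ then satisfies $\mu\{x:xyz_i\in FB_r\}\ge1-\varepsilon$. This says that $(g\cdot\mu)(FB_r)\ge1-\varepsilon$ for $g=(yz_i)^{-1}\in\Delta$. ∎

## 4. Proof of Theorem A

Fix $a\in G\setminus\{1\}$ and $0<\delta<d(a,1)/6$. For $n\ge0$ put $\varepsilon_n=2^{-n-2}$, so that $\sum_n\varepsilon_n=1/2$. Let $\Omega_n$ be given by Proposition 3.1 for $\varepsilon_n$. Put $I=\mathbb N\times\{0,1\}$.

### Step 1: a tree of separated closed sets

For each finite sequence $s$ from $I$ we construct nonempty finite sets $A_s,H_s\subseteq G$ and a neighbourhood $W_s$ of $1$. The set $A_s$ locates the measures handled at $s$, the set $H_s$ lists the translations that may have been applied so far, and $W_s$ bounds the next translation. Start with
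$$A_\emptyset=H_\emptyset=\{1\},\qquad W_\emptyset=B_\delta.$$

Suppose these objects are defined for some $s\in I^n$. Proposition 3.1 gives $r_s>0$ and a cover $(\mathcal M_{s,j})_{j\in\mathbb N}$ of $P_c(A_s\Omega_n)$ by $(W_s,\varepsilon_n,r_s)$-movable sets. Every compact set lies in $L\Omega_{n+1}$ for some finite subset $L$ of a fixed countable dense set. After refining the cover, we may therefore assume that
$$\mathcal M_{s,j}\subseteq P_c(L_{s,j}\Omega_{n+1})$$
with $L_{s,j}$ finite and nonempty.

List the children $t=s^\frown(j,i)$ of $s$ in a sequence. For each child in turn, apply the movability of $\mathcal M_{s,j}$, taking $E$ to be the union of the sets $F_{t'}$ already chosen for earlier children. This gives finite sets $F_t$ and $\Delta_t\subseteq W_s$, and we may assume $1\in\Delta_t$. Put
$$A_t=\Delta_tL_{s,j},\qquad H_t=\Delta_tH_s,\qquad C_t=\{x:d(x,F_t)\le2r_s\}.$$
These choices have two consequences.

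**(1)** For distinct children $t,t'$ of $s$, we have $d(C_t,C_{t'})\ge r_s$.

**(2)** For every $\mu\in P_c(A_s\Omega_n)$ and each $i\in\{0,1\}$, there are a child $t=s^\frown(j,i)$ and $g\in\Delta_t$ such that
$$(g\cdot\mu)(F_tB_{r_s})\ge1-\varepsilon_n\qquad\text{and}\qquad g\cdot\mu\in P_c(A_t\Omega_{n+1}).$$

The last assertion follows from the definition of $A_t$ when $p(G)=0$, and from $\Omega_{n+1}=G$ when $p(G)=1$.

Finally, choose $W_t$ so small that the following hold.

**(3)** $W_t^2\subseteq W_s$.

**(4)** $g\cdot(F_tB_{r_s})\subseteq C_t$ for all $g\in W_t^2$.

**(5)** $D(gh,h)<2^{-n}$ for all $g\in W_t$ and $h\in H_t$.

This is possible because $F_t$ and $H_t$ are finite. For (4), when $p(G)=0$ it suffices that $W_t^2f\subseteq fB_{r_s}$ for all $f\in F_t$. When $p(G)=1$ it suffices that $W_t^2\subseteq B_{r_s}$.

For $s\in I^n$ with $n\ge1$, let $C_s^*=\bigcap_{k=1}^nC_{s|k}$. By (1) and induction on $n$, every point of $G$ has a neighbourhood meeting $C_s^*$ for at most one $s\in I^n$. Hence
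$$X=\bigcap_{n\ge1}\ \bigcup_{s\in I^n}C_s^*$$
is closed. Each $x\in X$ determines a unique branch in $I^{\mathbb N}$, and this branch depends continuously on $x$. Let $\varphi(x)\in2^{\mathbb N}$ be its sequence of second coordinates. Then $\varphi:X\to2^{\mathbb N}$ is continuous.

### Step 2: moving a measure into a prescribed fibre

**Claim.** *For every $\mu\in P_c(\Omega_0)$ and $\alpha\in2^{\mathbb N}$, there is $h\in G$ with $d(h,1)\le2\delta$ and $(h\cdot\mu)(\varphi^{-1}(\alpha))\ge1/2$.*

Start with $s_0=\emptyset$ and $h_0=1$. Applying (2) repeatedly to $h_n\cdot\mu\in P_c(A_{s_n}\Omega_n)$, we obtain
$$s_{n+1}=s_n{}^\frown(j_n,\alpha(n)),\qquad g_n\in\Delta_{s_{n+1}}\subseteq W_{s_n},\qquad h_{n+1}=g_nh_n\in H_{s_{n+1}},$$
such that
$$(h_{n+1}\cdot\mu)(F_{s_{n+1}}B_{r_{s_n}})\ge1-\varepsilon_n.$$
By (5), the sequence $(h_n)$ is $D$-Cauchy, so it converges to some $h\in G$. By (3), for $m>n$,
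$$h_mh_n^{-1}\in W_{s_{m-1}}\cdots W_{s_n}\subseteq W_{s_n}^2.$$
Taking $n=0$ gives $d(h,1)\le2\delta$.

If $h_{n+1}\cdot x\in F_{s_{n+1}}B_{r_{s_n}}$, then (4) gives $h_m\cdot x\in C_{s_{n+1}}$ for all $m>n+1$. Since $C_{s_{n+1}}$ is closed, $h\cdot x\in C_{s_{n+1}}$. Thus $(h\cdot\mu)(C_{s_{n+1}})\ge1-\varepsilon_n$ for every $n$. The set $\bigcap_nC_{s_{n+1}}$ therefore has $(h\cdot\mu)$-measure at least $1/2$, and it is contained in $\varphi^{-1}(\alpha)$. This proves the claim.

### Step 3: conclusion

Let $Z=\{x:d(x,1)\le3\delta\}$ and $X_\alpha=Z\cap\varphi^{-1}(\alpha)$.

Let $\mu$ be any Borel probability measure on $G$. Choose $k\in G$ with $1\in\operatorname{supp}(k\cdot\mu)$. Let $\mu_0$ be the normalized restriction of $k\cdot\mu$ to a compact subset of $\Omega_0\cap B_\delta$ of positive measure. Take $h$ from the claim for $\mu_0$ and $\alpha$. The measure $h\cdot\mu_0$ is supported in $Z$, so $(h\cdot\mu_0)(X_\alpha)\ge1/2$. Hence
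$$((hk)\cdot\mu)(X_\alpha)>0.$$

It follows that no $X_\alpha$ is left Haar null if $p(G)=0$, and that no $X_\alpha$ is right Haar null if $p(G)=1$. Inversion interchanges these two notions, and left translation preserves both. In either case, therefore, $X_\alpha\cup aX_\alpha^{-1}$ is neither left nor right Haar null.

The set $Z$ is closed and symmetric, and it is disjoint from $aZ$. Put
$$Y=(X\cap Z)\cup a(X\cap Z)^{-1},$$
and define $\psi(x)=\psi(ax^{-1})=\varphi(x)$ for $x\in X\cap Z$. Then $Y$ is closed, $\psi$ is continuous, and $\psi^{-1}(\alpha)=X_\alpha\cup aX_\alpha^{-1}$. ∎

*Proof of the Corollary.* If $G$ is locally compact, then Haar measure is $\sigma$-finite, analytic sets are measurable, and sets of measure zero are Haar null. This gives statements 2–4.

If $G$ is not locally compact, Theorem A refutes statements 2 and 3. To refute statement 4, take an analytic, non-coanalytic set $T\subseteq2^{\mathbb N}$, and put $A=\psi^{-1}(T)$. For any coanalytic $B\supseteq A$, the set $\{\alpha:\psi^{-1}(\alpha)\subseteq B\}$ is coanalytic and contains $T$. It therefore contains some $\alpha\notin T$. Then $B\setminus A\supseteq\psi^{-1}(\alpha)$ is not Haar null. ∎

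## 5. Proof of Theorem B

### The group

A *segment* is an increasing bijection $\sigma:[0,a]\to[0,b]$, with $a,b$ positive rationals, that is piecewise affine with finitely many pieces, rational breakpoints and rational slopes. There are countably many segments. Inverses of segments, and compositions of segments with matching range and domain, are segments.

Let $\Gamma$ be the group, under composition, of all homeomorphisms of $[0,\infty)$ whose restriction to $[0,a]$ is a segment for every rational $a>0$. For such $a$, put
$$U_a=\{f\in\Gamma:f|_{[0,a]}=\mathrm{id}\}.$$
These subgroups decrease as $a$ grows, have trivial intersection, and satisfy
$$fU_af^{-1}=U_{f(a)}.$$
They therefore form a neighbourhood basis at $1$ for a Hausdorff, non-archimedean group topology.

For a segment $\sigma$ with domain $[0,a]$, the set $[\sigma]=\{f\in\Gamma:f\text{ extends }\sigma\}$ is nonempty, since we can extend $\sigma$ with slope $1$. It is a left coset of $U_a$. The sets $[\sigma]$ form a countable basis.

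For $f\ne g$, let $\rho(f,g)=2^{-n}$, where $n$ is the least positive integer such that
$$f|_{[0,n]}\ne g|_{[0,n]}\qquad\text{or}\qquad f^{-1}|_{[0,n]}\ne g^{-1}|_{[0,n]}.$$
This defines a compatible metric. Along a $\rho$-Cauchy sequence, the maps and their inverses both stabilize on every bounded interval. The two limits are mutually inverse, so they belong to $\Gamma$. Hence $\Gamma$ is Polish. It is uncountable, since one may choose slope $1$ or $2$ independently on each interval $[n,n+1]$.

**Remark.** The group $\Gamma$ is not locally compact, since the open subgroup $U_{a+1}$ has infinite index in $U_a$. Nevertheless $p(\Gamma)=1$. Given $w$, choose $a$ and $u$ with $U_a\subseteq B_w$ and $B_u\subseteq U_{a+1}$. Given $v$, choose $b>a$ with $U_b\subseteq B_v$, and $x\in U_a$ with $x(b)=a+1$. Then $B_ux\subseteq xB_v$, so $\nu=\delta_x$ and $F=\{x\}$ show that $p(w,u,v)=1$. The next lemma uses the same compression of a long interval into a short one.

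### Translating compact sets into dense open sets

**Lemma 5.1.** *If $C\subseteq\Gamma$ is compact and $O\subseteq\Gamma$ is dense and open, then $\{(g,h):gCh\subseteq O\}$ is dense and open in $\Gamma^2$.*

*Proof.* Openness follows from the compactness of $C$. For density, assume $C\neq\emptyset$ and let $\gamma,\eta$ be segments. We find $g\in[\gamma]$ and $h\in[\eta]$ with $gCh\subseteq O$.

Let $[0,b]$ be the domain of $\gamma$. The function $c\mapsto c^{-1}(b)$ is locally constant on $\Gamma$, so it is bounded on $C$. Choose a rational $s$ such that the range of $\eta$ lies in $[0,s]$ and $c(s)>b$ for all $c\in C$.

By compactness, the elements of $C$ have only finitely many restrictions $c_1,\dots,c_m$ to $[0,s+1]$. These are piecewise affine. So, after relabelling, there is a nonempty open interval $J\subseteq(s,s+1)$ on which
$$c_1\le c_2\le\dots\le c_m.$$

We construct increasing chains of segments $\gamma=\gamma_0\subseteq\dots\subseteq\gamma_m$ and $\eta\subseteq\eta_0\subseteq\dots\subseteq\eta_m$ such that:

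- (i) $\eta_i$ has range $[0,s_i]$ with $s_i\in J$;
- (ii) for $i\ge1$, the domain of $\gamma_i$ is $[0,c_i(s_i)]$, and $[\gamma_i\circ c_i\circ\eta_i]\subseteq O$.

Let $\eta_0$ be any segment extending $\eta$ and satisfying (i). Suppose that $\gamma_{i-1}$ and $\eta_{i-1}$ have been constructed. Then
$$\operatorname{dom}\gamma_{i-1}\subseteq[0,c_i(s_{i-1})].$$
For $i=1$ this follows from the choice of $s$. For $i>1$ it follows from (ii) and the inequality $c_{i-1}\le c_i$ on $J$.

Extend $\gamma_{i-1}$ to a segment $\gamma'$ with domain $[0,c_i(s_{i-1})]$. The composition $\sigma=\gamma'\circ c_i\circ\eta_{i-1}$ is a segment with the same domain $[0,a]$ as $\eta_{i-1}$. Since $O$ is dense and open, $\sigma$ extends to a segment $\tau$ with $[\tau]\subseteq O$ and with domain $[0,a']$ for some $a'>a$.

Choose a rational $s_i\in J$ with $s_i>s_{i-1}$. Extend $\eta_{i-1}$ to $\eta_i$ by mapping $[a,a']$ affinely onto $[s_{i-1},s_i]$. Define
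$$\gamma_i=\tau\circ\eta_i^{-1}\circ c_i^{-1}\qquad\text{on }[0,c_i(s_i)].$$
This is a segment. It extends $\gamma'$ because $\tau$ extends $\sigma$. Moreover $\gamma_i\circ c_i\circ\eta_i=\tau$, so (i) and (ii) hold.

Now take any $g\in[\gamma_m]$ and $h\in[\eta_m]$. Each $c\in C$ extends some $c_i$. Then $gch$ extends $\gamma_i\circ c_i\circ\eta_i$, and so $gch\in O$. ∎

### Completion of the proof

Let $A\supseteq\bigcap_nO_n$ with each $O_n$ dense and open, and let $S=\bigcup_kC_k$ with each $C_k$ compact. By Lemma 5.1,
$$\bigcap_{k,n}\{(g,h):gC_kh\subseteq O_n\}$$
is a dense $G_\delta$ subset of $\Gamma^2$. Each of its members satisfies $gSh\subseteq A$. This is the main assertion.

Every Borel probability measure $\mu$ on $\Gamma$ is carried by a $\sigma$-compact set. Consequently, every comeager set has a two-sided translate of full $\mu$-measure. No comeager set is therefore Haar null, even in the generalized sense. This proves (a). It also proves (c), since a dense $G_\delta$ set is comeager.

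For (b), let $B$ be a nonmeager Borel set and let $Q\subseteq\Gamma$ be countable and dense. Since $B$ is comeager in some nonempty open set, $QB$ is comeager. Given $\mu$, choose $g,h$ with $\mu(gQBh)=1$. Then $\mu(gqBh)>0$ for some $q\in Q$. Hence $B$ has no test measure. Every Haar null set is contained in a Borel set with a test measure, and is therefore meager. ∎

## References

1. H. Becker and A. S. Kechris, *The Descriptive Set Theory of Polish Group Actions*, Cambridge University Press, 1996.
2. J. P. R. Christensen, On sets of Haar measure zero in abelian Polish groups, *Israel J. Math.* 13 (1972), 255–260.
3. M. P. Cohen and R. R. Kallman, Openly Haar null sets and conjugacy in Polish groups, *Israel J. Math.* 215 (2016).
4. P. Dodos, Dichotomies of the set of test measures of a Haar-null set, *Israel J. Math.* 144 (2004); arXiv:1006.2673.
5. P. Dodos, The Steinhaus property and Haar-null sets, *Bull. Lond. Math. Soc.* 41 (2009), 377–384.
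6. R. Dougherty, Examples of non-shy sets, *Fund. Math.* 144 (1994), 73–88.
7. M. Elekes and D. Nagy, Haar null and Haar meager sets: a survey and new results, *Bull. Lond. Math. Soc.* 52 (2020); arXiv:1606.06607.
8. M. Elekes and Z. Vidnyánszky, Haar null sets without $G_\delta$ hulls, *Israel J. Math.* 209 (2015); arXiv:1312.7667.
9. M. Malicki, Non-locally compact Polish groups and two-sided translates of open sets, *Fund. Math.* 200 (2008).
10. C. Rosendal, Global and local boundedness of Polish groups, *Indiana Univ. Math. J.* 62 (2013); arXiv:1203.6047.
11. S. Solecki, On Haar null sets, *Fund. Math.* 149 (1996), 205–210.
12. S. Solecki, Haar null and non-dominating sets, *Fund. Math.* 170 (2001), 197–217.
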